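\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ffin}{\mathcal F_{\mathrm{fin}}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Hfin}{\mathfrak H_{\mathrm{fin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\mathbf x}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}{\Large\bf
Particle distributions of free Fermi and Bose gases\\[1mm]
from a Campbell identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

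\begin{abstract}
\noindent
We give a short proof of Lytvynov's theorem that the particle
density of an infinite free Fermi, resp.\ Bose gas has a fermion,
resp.\ boson point process as its spectral measure. The commutation
relation between the field and the density is turned into a Campbell
identity for spectral measures on $S'(\R^d)$. Three substitutions in
this identity show that these measures live on locally finite
configurations, and its iteration gives the correlation functions.
Both statistics are covered by one argument. It uses no Wick
products and no existence theorem for point processes.
\end{abstract}

\section{Introduction: particle densities, point processes, and
Campbell measures}

Let $\psi(x)$, $x\in\R^d$, be a field obeying
\[
\psi(x)\psi(y)=\sigma\,\psi(y)\psi(x),\qquad
\psi(x)\psi^*(y)=\delta(x-y)+\sigma\,\psi^*(y)\psi(x).
\]
For $\sigma=-1$ these are the canonical anticommutation relations
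(CAR), and for $\sigma=1$ the canonical commutation relations (CCR).
For either sign, the smeared densities
$\rho(f)=\int f(x)\psi^*(x)\psi(x)\,dx$ formally commute. As is usual
in the theory of current algebras \cite{Go}, one then describes their
joint distribution in a state $\Omega$ by a probability measure $\mu$
on the space of tempered distributions. If the field describes
particles, $\mu$ ought to be a point process, i.e., to be carried by
locally finite sums of distinct Dirac masses. The spectral theorem
does not tell us this, and here lies the main difficulty.

Menikoff \cite{Men} found that, for the free Fermi gas at zero
temperature, the correlation functions are determinants. Point
processes whose correlation functions are determinants, resp.\
permanents were introduced by Macchi \cite{Ma} as fermion, resp.\
boson processes. For their construction see also \cite{So,HKPV,TI},
and for their relation to Fock space see \cite{Got,Ne}.

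In \cite[Theorems~3.1--3.3]{L}, Lytvynov considered the
representations of Araki and Wyss \cite{AWy} and of Araki and Woods
\cite{AWo}, which describe infinite free gases, and proved that $\mu$
exists and is a fermion, resp.\ boson process. He defines Wick
products of the densities by a recursion, identifies them with
normally ordered products of fields, and computes and estimates their
expectations. That $\mu$ is a point process is then deduced from a
theorem of \cite{BKKL} (see also \cite{KK}) which reconstructs a
point process from a correlation measure.

In \cite{LM}, Lytvynov and Mei extended the result to locally trace
class operators over a general space, and proved the reconstruction
theorem in that setting. Their proof uses the $\star$-convolution on
finite configurations. It builds signed measures over small sets by
inclusion--exclusion, shows that they are positive, identifies them
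through a moment problem, and patches them together. The later papers
\cite{AL1,AL2} and the recent review \cite{L25} rest on this theorem.

Our purpose is to prove the theorems of \cite{L}, under the same
hypotheses, without Wick products and without reconstruction. We
consider, along with $\mu$, the spectral measures $\mu_\x$ of all the
vectors $\psi(x_n)\dotsm\psi(x_1)\Omega$, where $\x=(x_1,\dots,x_n)$.
The familiar pull-through relation
$\psi(y)\rho(f)=(\rho(f)+f(y))\psi(y)$ translates into
\begin{equation}\label{campbell}
\int\la\omega,g\ra\,\Phi(\omega)\,\mu_\x(d\omega)
=\int_{\R^d}g(y)\int\Phi(\omega+\delta_y)\,\mu_{\x,y}(d\omega)\,dy.
\end{equation}
One reads off from \eqref{campbell} that $\omega$ is a positive
measure, that it has no fixed atoms, and that it consists of atoms of
mass one. The correlation functions turn out to be the total masses
of the $\mu_\x$, which are Gram determinants, resp.\ permanents.

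For a given point process, identities like \eqref{campbell} are the
classical disintegration of the Campbell measure into reduced Palm
measures. The idea of recognizing a point process among random
measures by such an identity goes back to Mecke's characterization of
the Poisson process \cite{Me}; see \cite[Ch.~6]{Ka} for Palm theory.
Fichtner and Freudenberg \cite{FF1,FF2} used Campbell measures in the
study of boson states, with the point process obtained from local
normality of the state. Our point is that \eqref{campbell} can be
proved first, for measures on distributions, and then produces the
point process. From \cite{L} we keep the use of analytic vectors and
the evaluation of the Gram matrix.

In Section~2, we recall the representations and define $\psi(x)$. In
Section~3, we obtain: 1) the construction, commutativity and
essential selfadjointness of the operators $\rho(f)$, and their
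realization as multiplication operators in $L^2(\mu)$
(Theorem~\ref{T1}); 2) the identification of $\mu$ as a fermion,
resp.\ boson process (Theorem~\ref{T2}). As in \cite{L}, the
existence of these processes is a conclusion and is not assumed.
Apart from basic facts on Fock space, unitary groups, distributions
and measures, we use two textbook theorems.

\smallskip\noindent
{\it Nelson's theorem} \cite[Th.~X.39]{RS}. A symmetric operator $A$
is essentially selfadjoint if it has a dense set of analytic vectors,
i.e., of vectors $G$ with $\sum_m\|A^mG\|\,t^m/m!<\infty$ for some
$t>0$.

\smallskip\noindent
{\it Minlos' theorem} \cite[Ch.~IV]{GV}. A continuous positive
definite function on the real Schwartz space $S=S(\R^d)$ is the
Fourier transform of a unique finite measure on $S'=S'(\R^d)$.

\smallskip
The space $S'$ carries its Borel $\sigma$-algebra, which is generated
by the functions $\la\cdot,f\ra$, $f\in S$. Hence a complex measure
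on $S'$ is determined by its Fourier transform.

\section{The fields of the free Fermi and Bose gases}

Fix $\sigma\in\{-1,1\}$ and a function $\hat k$ such that
\begin{equation}\label{hyp}
\hat k\in L^1(\R^d)\cap L^\infty(\R^d),\qquad \hat k\ge0,\qquad
\text{and}\quad \hat k\le1\ \text{ if }\sigma=-1.
\end{equation}
Put
\[
\kappa(x):=(2\pi)^{-d}\int_{\R^d}e^{i\lambda\cdot x}\,
\hat k(\lambda)\,d\lambda .
\]
Let $H$ be the complex space $L^2(\R^d)$ and $J$ the complex
conjugation. Scalar products are antilinear in the first argument.
Let $K$ be the operator in $H$ which multiplies the Fourier transform
by $\hat k$, and let $K_1:=K^{1/2}$, $K_2:=(1+\sigma K)^{1/2}$.

Let $\FF=\bigoplus_{n\ge0}\FF^{(n)}$ be the Fock space over
$H\oplus H$, antisymmetric if $\sigma=-1$ and symmetric if
$\sigma=1$, with vacuum $\Omega$. We write
$\FF_n:=\FF^{(0)}\oplus\dots\oplus\FF^{(n)}$ and
$\Ffin:=\bigcup_n\FF_n$. By $a_i(h)$ and $a_i^*(h)$, $i=1,2$, we
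denote the annihilation and creation operators of the $i$-th copy of
$H$, acting on $\Ffin$. If $(e_j)$ is an orthonormal basis of $H$,
the usual number operator estimates read
\begin{equation}\label{number}
\|a_i^*(h)G\|^2\le(n+1)\|h\|^2\|G\|^2,\qquad
\sum_j\|a_i(e_j)G\|^2\le n\|G\|^2,\qquad G\in\FF_n .
\end{equation}
The representations of \cite{AWy,AWo} are given by
\[
\psi(g):=a_2(K_2g)+a_1^*(JK_1g),\qquad
\psi^*(g):=a_2^*(K_2g)+a_1(JK_1g).
\]
We only need real $g\in S$. These two operators are adjoint to each
other on $\Ffin$ and bounded from $\FF_n$ to $\FF_{n+1}$. Since
$K_2^2-\sigma K_1^2=1$, they satisfy
\begin{equation}\label{cr}
\psi(h)\psi(g)=\sigma\,\psi(g)\psi(h),\qquad
\psi(h)\psi^*(g)=(h,g)+\sigma\,\psi^*(g)\psi(h).
\end{equation}

We now remove the smearing in the two terms of $\psi(g)$. For
$x\in\R^d$, define $u_x\in H$ by requiring that the unitary Fourier
transform of $Ju_x$ be
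$(2\pi)^{-d/2}e^{-i\lambda\cdot x}\hat k(\lambda)^{1/2}$. Then
$x\mapsto u_x$ is continuous, and
\begin{equation}\label{u}
JK_1g=\int g(x)\,u_x\,dx\quad(g\in S),\qquad (u_x,u_y)=\kappa(y-x).
\end{equation}
Next, let $G\in\FF_n$. By \eqref{number}, the antilinear map
$h\mapsto a_2(h)G$ is Hilbert--Schmidt, and hence so is
$h\mapsto a_2(K_2h)G$. The latter therefore has the square integrable
kernel
\[
A_G(x):=\sum_je_j(x)\,a_2(K_2e_j)G,\qquad
\int\|A_G(x)\|^2\,dx\le n\|K_2\|^2\|G\|^2,
\]
the series converging in $L^2(\R^d;\FF)$. We set
\[
\psi(x)G:=A_G(x)+a_1^*(u_x)G .
\]
This is a locally integrable function of $x$ with values in
$\FF_{n+1}$. It satisfies, and is determined a.e.\ by,
\begin{equation}\label{smear}
\psi(g)G=\int g(x)\,\psi(x)G\,dx,\qquad g\in S .
\end{equation}
With $p(f):=2\|K_2\|^2\|f\|_{L^\infty}+2\kappa(0)\|f\|_{L^1}$, the
bounds on the two terms give
\begin{equation}\label{psibound}
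\int|f(x)|\,\|\psi(x)G\|^2\,dx\le(n+1)\,p(f)\,\|G\|^2,\qquad
f\in S,\ G\in\FF_n .
\end{equation}
An operator bounded on $\FF_{n+1}$ may be taken under the integral in
\eqref{smear}. As $h\in S$ in \eqref{cr} is arbitrary, we get for
$g\in S$, $G\in\Ffin$ and a.e.\ $x$
\begin{equation}\label{crx}
\psi(x)\psi(g)G=\sigma\,\psi(g)\psi(x)G,\qquad
\psi(x)\psi^*(g)G=g(x)G+\sigma\,\psi^*(g)\psi(x)G .
\end{equation}

Finally, for every $\x=(x_1,\dots,x_n)\in(\R^d)^n$, $n\ge0$, let
\[
\Omega_\x:=a_1^*(u_{x_n})\dotsm a_1^*(u_{x_1})\Omega,\qquad
\Omega_\varnothing:=\Omega .
\]
For fixed $n$, this is a bounded continuous function of $\x$. All the
operators $a_2(h)$ annihilate $\Omega_\x$, so that
\begin{equation}\label{step}
\psi(y)\Omega_\x=\Omega_{\x,y} .
\end{equation}
By \eqref{u} and the definition of the scalar product in Fock space,
\begin{equation}\label{gram}
k^{(n)}(\x):=\|\Omega_\x\|^2=
\begin{cases}
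\det\big(\kappa(x_i-x_j)\big)_{i,j=1}^n,&\sigma=-1,\\[1mm]
\per\big(\kappa(x_i-x_j)\big)_{i,j=1}^n,&\sigma=1.
\end{cases}
\end{equation}

\section{The particle density and its distribution}

\subsection{The spectral measure}

For $f\in S$, the operator $\rho(f)=\int f(x)\psi^*(x)\psi(x)\,dx$ is
defined by
\begin{equation}\label{rho}
(F,\rho(f)G)=\int f(x)\,\big(\psi(x)F,\psi(x)G\big)\,dx,\qquad
F,G\in\Ffin .
\end{equation}
This is the operator of \cite{L}. There it is given by the same weak
integral on vectors with Schwartz components, with a field satisfying
\eqref{smear}, and is extended to $\Ffin$ by continuity.

\begin{lem}\label{L1}
Formula \eqref{rho} defines a symmetric operator $\rho(f)$ on
$\Ffin$, linear in $f$. It maps $\FF_n$ into $\FF_{n+2}$, and
\begin{equation}\label{bound}
\|\rho(f)^mG\|\le m!\,\big((n+2)\,p(f)\big)^m\|G\|,\qquad
G\in\FF_n,\ m\ge1 .
\end{equation}
\end{lem}

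\begin{proof}
Let $G\in\FF_n$. If $F\in\FF^{(l)}$ with $l>n+2$, then
$\psi(x)F\in\FF^{(l-1)}\oplus\FF^{(l+1)}$ is orthogonal to
$\psi(x)G$, and the integral in \eqref{rho} vanishes. If
$F\in\FF_{n+2}$, its modulus is at most $(n+2)p(f)\|F\|\|G\|$, by
\eqref{psibound} and the Cauchy--Schwarz inequality. So \eqref{rho}
defines a vector $\rho(f)G\in\FF_{n+2}$ of norm at most
$(n+2)p(f)\|G\|$. Iterating and using $n+2j\le(n+2)j$ for $j\ge1$, we
get \eqref{bound}. Symmetry and linearity are clear from \eqref{rho}.
\end{proof}

\begin{lem}\label{L2}
For $f,g\in S$, $F,G\in\Ffin$ and $m\ge0$,
\begin{equation}\label{pull}
\big(F,\rho(g)\rho(f)^mG\big)
=\int g(y)\,\big(\psi(y)F,(\rho(f)+f(y))^m\psi(y)G\big)\,dy .
\end{equation}
In particular, $\rho(f)$ and $\rho(g)$ commute on $\Ffin$.
\end{lem}

\begin{proof}
By \eqref{rho} and \eqref{crx},
\begin{align*}
(F,\psi(g)\rho(f)G)
&=\int f(x)\,\big(\psi(x)\psi^*(g)F,\psi(x)G\big)\,dx\\
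&=\int f(x)\Big[g(x)\big(F,\psi(x)G\big)
 +\sigma\big(\psi(x)F,\psi(g)\psi(x)G\big)\Big]dx\\
&=(F,\psi(fg)G)+(F,\rho(f)\psi(g)G).
\end{align*}
Since $F$ and $g$ are arbitrary, \eqref{smear} gives
$\psi(y)\rho(f)G=(\rho(f)+f(y))\psi(y)G$ for a.e.\ $y$. Using this
$m$ times in \eqref{rho}, we obtain \eqref{pull}. The right hand side
of \eqref{pull} is a Hermitian form in $F,G$. Hence the product
$\rho(g)\rho(f)$ of two symmetric operators is symmetric, which means
that they commute.
\end{proof}

By \eqref{bound} and Nelson's theorem, the closure
$\overline{\rho(f)}$ is selfadjoint in $\FF$. Let
$U(f):=\exp\big(i\,\overline{\rho(f)}\big)$. For $G\in\Ffin$, the
$m$-th derivative of $t\mapsto U(tf)G$ is $i^mU(tf)\rho(f)^mG$, which
obeys the bound \eqref{bound} for all $t$. Therefore
\begin{equation}\label{analytic}
t\mapsto U(tf)G\quad\text{is real analytic on }\R .
\end{equation}
For $F,G\in\Ffin$, the analytic functions $(U(-tf)F,U(tg)G)$ and
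$(F,U(tf+tg)G)$ have the same derivatives at $t=0$, by the Leibniz
rule and the binomial formula for the commuting operators $\rho(f)$,
$\rho(g)$. So they agree at $t=1$, i.e.,
\begin{equation}\label{group}
U(f)U(g)=U(f+g),\qquad f,g\in S .
\end{equation}
Consequently, for $G\in\Ffin$ the function $f\mapsto(G,U(f)G)$ is
positive definite. It is continuous on $S$ by \eqref{bound}, since
$\|U(f)G-U(g)G\|\le\|\rho(f-g)G\|$. Minlos' theorem thus gives, for
\emph{every} $\x\in(\R^d)^n$, $n\ge0$, a measure $\mu_\x$ on $S'$
with
\begin{equation}\label{mux}
\int e^{i\la\omega,f\ra}\,\mu_\x(d\omega)
=(\Omega_\x,U(f)\Omega_\x),\qquad f\in S .
\end{equation}
Its total mass is $k^{(n)}(\x)$. In particular,
$\mu:=\mu_\varnothing$ is a probability measure. The map
$\x\mapsto\int\Phi\,d\mu_\x$ is continuous for
$\Phi=e^{i\la\cdot,f\ra}$. By the monotone class theorem, it is
measurable for every bounded measurable $\Phi$.

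Let $\HH$ be the closed linear span of $\Omega$ and all vectors
$\rho(f_1)\dotsm\rho(f_n)\Omega$, $f_i\in S$. The subspace
$\Hfin:=\HH\cap\Ffin$ is dense in $\HH$.

\begin{thm}\label{T1}
Assume \eqref{hyp}. The operators $\rho(f)$, $f\in S$, with domain
$\Hfin$ are essentially selfadjoint in $\HH$, and the spectral
projections of their closures $\rho^\sim(f)$ commute. There is
exactly one pair consisting of a probability measure $\mu$ on $S'$
and a unitary operator $I:\HH\to L^2(S';\mu)$ such that $I\Omega=1$
and, for each $f\in S$, $I\rho^\sim(f)I^{-1}$ is the operator of
multiplication by $\la\cdot,f\ra$. The measure is
$\mu=\mu_\varnothing$.
\end{thm}

\begin{proof}
By commutativity and polarization, the vectors $\rho(f)^m\Omega$ are
total in $\HH$. By \eqref{analytic}, a vector of $\FF$ is orthogonal
to $\rho(f)^m\Omega$ for all $m\ge0$ if and only if it is orthogonal
to $U(tf)\Omega$ for all $t$. Thus $\HH$ is the closed linear span of
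the vectors $U(f)\Omega$, and by \eqref{group} it is invariant under
each $U(f)$. Differentiating $U(tf)G$ at $t=0$, we see that $\rho(f)$
maps $\Hfin$ into itself. By Nelson's theorem it is essentially
selfadjoint there. The generator of $U(tf)|_\HH$ is a selfadjoint
extension, so it equals $\rho^\sim(f)$. These unitary groups commute,
and hence so do the spectral projections.

By \eqref{group} and \eqref{mux}, the assignment
$U(f)\Omega\mapsto e^{i\la\cdot,f\ra}$ preserves scalar products. The
exponentials are total in $L^2(S';\mu)$, by uniqueness of the Fourier
transform. We thus get a unitary $I$ with $I\Omega=1$. It carries
$U(tf)$ into multiplication by $e^{it\la\cdot,f\ra}$, and so
$\rho^\sim(f)$ into multiplication by $\la\cdot,f\ra$. Conversely,
any pair as in the theorem satisfies
$IU(f)\Omega=e^{i\la\cdot,f\ra}$. This determines the Fourier
transform of the measure, and then $I$.
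\end{proof}

\subsection{The Campbell identity; fermion and boson processes}

\begin{prop}\label{P}
Identity \eqref{campbell} holds for every $\x\in(\R^d)^n$, $n\ge0$,
every $g\in S$, and every bounded measurable function $\Phi$ on $S'$.
\end{prop}

\begin{proof}
Under $\mu_\x$, the variable $\la\cdot,g\ra$ has a smooth
characteristic function, so it is square integrable. The mass of
$\mu_{\x,y}$ is bounded in $y$. Hence both sides of \eqref{campbell}
are integrals of $\Phi$ against finite signed measures, and it
suffices to take $\Phi=e^{it\la\cdot,f\ra}$ with $f\in S$, $t\in\R$.
The left hand side is then found by writing \eqref{mux} for $sg+tf$
and differentiating at $s=0$. The identity to be proved becomes
\[
\big(\rho(g)\Omega_\x,U(tf)\Omega_\x\big)
=\int g(y)\,\big(\Omega_{\x,y},e^{itf(y)}U(tf)\Omega_{\x,y}\big)\,dy .
\]
The left hand side is analytic in $t\in\R$ by \eqref{analytic}. So is
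the right hand side: by \eqref{bound}, the $m$-th derivative of its
integrand is bounded, for all $t$, by
\[
m!\,\big((n+3)p(f)+\|f\|_{L^\infty}\big)^m\,
|g(y)|\,\|\Omega_{\x,y}\|^2 .
\]
The derivatives of the two sides at $t=0$ agree, by \eqref{pull} with
$F=G=\Omega_\x$ and \eqref{step}.
\end{proof}

Let $\Gamma$ be the set of locally finite subsets of $\R^d$. We
identify $\gamma\in\Gamma$ with the measure
$\sum_{x\in\gamma}\delta_x$, and denote by $\gamma^{(n)}$ the set of
ordered $n$-tuples of distinct points of $\gamma$. A probability
measure $\mu$ on $\Gamma$ has correlation functions $k^{(n)}$ if, for
all $n\ge1$ and all measurable $h\ge0$,
\begin{equation}\label{corr}
\int\sum_{\x\in\gamma^{(n)}}h(\x)\,\mu(d\gamma)
=\int_{(\R^d)^n}h(\x)\,k^{(n)}(\x)\,d\x .
\end{equation}
If these are the determinants, resp.\ permanents in \eqref{gram},
then $\mu$ is called a fermion, resp.\ boson process.

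Let $M$ be the set of $\omega\in S'$ such that $\la\omega,g\ra\ge0$
for all nonnegative $g\in S$. It is enough to test a countable dense
set of such $g$, so $M$ is measurable. Each $\omega\in M$ is a
tempered Radon measure, and $\la\omega,f\ra=\int f\,d\omega$ with
absolute convergence for $f\in S$ \cite[Ch.~II, \S2]{GV}. The maps
$\omega\mapsto\omega(B)$, $B$ a Borel set, are measurable on $M$, by
monotone approximation for open $B$ and a monotone class argument. So
is $(y,\omega)\mapsto\omega(\{y\})=\lim_j\omega(Q_j(y))$, where
$Q_j(y)$ is the half-open dyadic cube of side $2^{-j}$ containing
$y$.

\begin{thm}\label{T2}
Assume \eqref{hyp}. The measure $\mu$ of Theorem~\ref{T1} is
concentrated on $\Gamma$, and its correlation functions are given by
\eqref{gram}. Thus $\mu$ is a fermion process if $\sigma=-1$ and a
boson process if $\sigma=1$. For $\sigma=-1$ and all $f\in S$,
\begin{equation}\label{fourier}
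\int e^{i\la\omega,f\ra}\,\mu(d\omega)
=\sum_{n=0}^\infty\frac1{n!}\int_{(\R^d)^n}
\prod_{l=1}^n\big(e^{if(x_l)}-1\big)\,
\det\big(\kappa(x_j-x_l)\big)_{j,l=1}^n\,d\x .
\end{equation}
\end{thm}

\begin{proof}
Each of steps 1--3 is carried out for all tuples $\x$ at once.

\smallskip
1. {\it Positivity.} In \eqref{campbell}, take $g\ge0$ and let $\Phi$
be the indicator of $\{\la\cdot,g\ra<0\}$. The right hand side is
nonnegative, so this set is $\mu_\x$-null. Hence $\mu_\x$ is
concentrated on $M$.

We may now rewrite \eqref{campbell} as follows: for all measurable
$h\ge0$ on $\R^d\times M$,
\begin{equation}\label{C}
\int_M\int_{\R^d}h(y,\omega)\,\omega(dy)\,\mu_\x(d\omega)
=\int_{\R^d}\int_Mh(y,\omega+\delta_y)\,\mu_{\x,y}(d\omega)\,dy .
\end{equation}
Indeed, each side is the integral of $h$ against a measure. By
\eqref{campbell}, the two integrals are finite and equal for
$h(y,\omega)=g(y)\mathbf 1_A(\omega)$ with $0\le g\in S$ and $A$
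measurable. So the two measures are $\sigma$-finite and agree on all
rectangles $B\times A$, and therefore coincide.

\smallskip
2. {\it No fixed atoms.} Let $z\in\R^d$ and take
$h(y,\omega)=\mathbf 1_{\{z\}}(y)$. The right hand side of \eqref{C}
vanishes, so $\omega(\{z\})=0$ for $\mu_\x$-a.e.\ $\omega$.

\smallskip
3. {\it Unit atoms.} Let $h$ be the indicator of
$\{(y,\omega):\omega(\{y\})\ne1\}$. For every $y$, step 2 applied to
the tuple $(\x,y)$ and the point $z=y$ shows that
$(\omega+\delta_y)(\{y\})=1$ for $\mu_{\x,y}$-a.e.\ $\omega$. The
right hand side of \eqref{C} vanishes again. Hence
$\int h(y,\omega)\,\omega(dy)=0$ for $\mu_\x$-a.e.\ $\omega$. This
equality says that the Radon measure $\omega$ is carried by its atoms
of mass one, i.e., that $\omega\in\Gamma$. Thus $\Gamma\cap S'$ is
measurable and carries every $\mu_\x$.

\smallskip
4. {\it Correlation functions.} Replacing $h(y,\omega)$ by
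$h(y,\omega-\delta_y)$ in \eqref{C}, we get, for measurable $h\ge0$
on $\R^d\times S'$,
\begin{equation}\label{C1}
\int\sum_{y\in\gamma}h(y,\gamma\setminus\{y\})\,\mu_\x(d\gamma)
=\int_{\R^d}\int h(y,\gamma)\,\mu_{\x,y}(d\gamma)\,dy .
\end{equation}
By induction on $n$, for measurable $h\ge0$ on $(\R^d)^n\times S'$,
\begin{equation}\label{Cn}
\int\sum_{\x\in\gamma^{(n)}}
h(\x,\gamma\setminus\{x_1,\dots,x_n\})\,\mu(d\gamma)
=\int_{(\R^d)^n}\int h(\x,\gamma)\,\mu_\x(d\gamma)\,d\x .
\end{equation}
The case $n=1$ is \eqref{C1} for the empty tuple. To pass from $n$ to
$n+1$, apply \eqref{Cn} to the function
$\sum_{y\in\gamma}h(\x,y,\gamma\setminus\{y\})$ and then use
\eqref{C1}. Since $\mu_\x$ has mass $k^{(n)}(\x)$, formula \eqref{Cn}
with $h$ independent of $\gamma$ is \eqref{corr}.

\smallskip
5. {\it Fourier transform.} Put $\varphi:=e^{if}-1$, so that
$|\varphi|\le|f|$. For $\gamma\in\Gamma\cap S'$ we have
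$\sum_{x\in\gamma}|\varphi(x)|<\infty$, and
\[
e^{i\la\gamma,f\ra}=\prod_{x\in\gamma}(1+\varphi(x))
=1+\sum_{n=1}^\infty\frac1{n!}\sum_{\x\in\gamma^{(n)}}
\varphi(x_1)\dotsm\varphi(x_n).
\]
If $\sigma=-1$, Hadamard's inequality for Gram determinants gives
$k^{(n)}\le\kappa(0)^n$. By \eqref{corr}, the series of absolute
values then has $\mu$-integral at most
$\exp(\kappa(0)\|f\|_{L^1})$. Termwise integration gives
\eqref{fourier}.
\end{proof}

\begin{rem}
Formula \eqref{Cn} also identifies the reduced Palm distributions of
$\mu$. They are the measures $\mu_\x/k^{(n)}(\x)$, i.e., the
distributions of the particle density in the states
$\Omega_\x/\|\Omega_\x\|$, for $\Omega_\x\ne0$.
\end{rem}

\begin{rem}
Translation invariance entered only through \eqref{u}. The proofs
apply to any bounded operator $K\ge0$ in $H$ with $1+\sigma K\ge0$
for which $JK_1g=\int g(x)u_x\,dx$, $g\in S$, with a bounded
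continuous map $x\mapsto u_x\in H$. One replaces $\kappa(y-x)$ by
$(u_x,u_y)$ and, in the estimates, $\kappa(0)$ by $\sup_x\|u_x\|^2$.
We do not treat the more general setting of \cite{LM}.
\end{rem}

\end{document}
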